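\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ra}{Ra}

\title{A Short Proof of the Global Optimality of the Unified Filter\\ for Simultaneous Input and State Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short, self-contained proof that the unified filter of Yong, Zhu and Frazzoli (ULISE) is optimal among all linear unbiased state and input estimators, recursive or not, for time-varying systems with arbitrary direct feedthrough. The proof rests on one observation: the estimates form a trajectory of the plant that reproduces the measurements, with noises that are linear in the filter residuals. We also show that optimality of the input estimate must be understood for each of its two components at the time that component is computed, and we give the exact correction needed otherwise. Exponential stability follows by a short further argument. Finally, two examples explain the form of our statements.
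\end{abstract}

\section{Introduction}

A filter for a system with unknown inputs is usually designed one step at a time. One fixes a recursive structure, constrains the gains so that the inputs cause no bias, and minimizes the next error covariance. This does not by itself exclude a better estimator that stores all the measurements and combines them freely. In fault diagnosis, for example, one wants to know whether reprocessing the whole record would sharpen the current fault estimate. A filter that no linear unbiased estimator improves upon is called \emph{globally optimal}.

\emph{Literature review.} The recursive design is due to Kitanidis \cite{Kitanidis}. Gillijns and De Moor gave joint input and state filters for zero \cite{GDMa} and full-rank \cite{GDMb} feedthrough. Kerwin and Prince \cite{KP} proved global optimality of the Kitanidis filter, and state estimation with feedthrough was treated by Cheng et al.\ \cite{Cheng} and Hsieh \cite{Hsieh}. Yong, Zhu and Frazzoli \cite{YZF} introduced ULISE, which estimates states and inputs for any feedthrough matrix, and their main theorem asserts its global optimality.\footnote{All statements about \cite{YZF} refer to the arXiv version.} They derive the gains by generalized least squares and Lagrange multipliers, and reduce the claim for the state to \cite{Cheng} and from there to \cite{KP}. For the input, they expand a general estimator in innovations and determine which coefficients are compatible with unbiasedness.

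Other routes have since been explored. Delyon and Zhang \cite{DZ} showed that the Kitanidis gain sequence is optimal in the semidefinite order among recursive filters. Unknown-input filters have also been obtained as limits of Kalman filters whose input variance tends to infinity \cite{Bitmead,SZ,GS}. A proof along that route needs the optimality of the Kalman filter, the limit of its recursion, and the identification of that limit with ULISE. Smoothing is studied in \cite{YZFs}, and stability by means of Riccati equations in \cite{Abooshahab}.

\emph{Contributions.} We prove global optimality from two elementary lemmas. The first says that the errors of ULISE are uncorrelated with its residuals. The second says that every linear unbiased estimator differs from ULISE by a linear function of those residuals. The main saving is in the second lemma, which we prove by applying the competing estimator to the trajectory fitted by the filter. The coefficients of the competitor are never determined, and states and inputs are handled together. No optimization problem is solved, no limit is taken, and no earlier optimality theorem is used, not even that of Kalman or of Gauss and Markov. The conclusion holds in the semidefinite order and includes uniqueness.

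One reading of the claim in \cite{YZF} is false: the assembled estimate of $d_{k-1}$ need not be the best one available at time $k$. We prove the valid form and determine the best estimate under that reading as well (see Remark \ref{rem:scope}). We then deduce stability. The steady-state analysis of \cite{YZF} and its suboptimal variant PLISE are not considered.

The ingredients have classical sources. Optimality through uncorrelatedness with unbiased estimators of zero is standard \cite{Rao}, and \cite{KP,YZF} end with the same Pythagorean identity as we do. The fitted trajectory is a version of the innovations representation \cite{Kailath}. We use it as the textbook proof of the Gauss--Markov theorem uses the decomposition of the data into fit and residual.

\emph{Notation.} The transpose, pseudoinverse, range and rank of $X$ are $X^\top$, $X^\dagger$, $\Ra(X)$ and $\rk(X)$, and $\succeq$ is the semidefinite order. For zero-mean random vectors, $\cov(a):=\E[aa^\top]$, and $a\perp b$ means $\E[ab^\top]=0$. Estimation errors carry a tilde, as in $\tilde x_{k|k}:=x_k-\hat x_{k|k}$. Empty matrices are allowed.

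\section{Problem Statement}

The plant is
\begin{equation}\label{eq:sys}
\begin{aligned}
x_{k+1}&=A_kx_k+B_ku_k+G_kd_k+w_k,\\
y_k&=C_kx_k+D_ku_k+H_kd_k+v_k,
\end{aligned}
\end{equation}
with state $x_k\in\mathbb R^n$ and output $y_k\in\mathbb R^l$. The matrices and the inputs $u_k$ are known, while $d_k\in\mathbb R^p$ is an arbitrary unknown deterministic sequence. An initial estimate $\hat x_{0|0}$ is given. The vectors $\tilde x_{0|0},w_0,v_0,w_1,v_1,\dots$ have zero mean and are pairwise uncorrelated, with covariances $P^x_0\succeq0$, $Q_k\succeq0$ and $R_k\succ0$. They need not be Gaussian, and the rank of $H_k$ may vary with $k$. Our task is the following:

\emph{Show that no linear unbiased estimator with access to the same data, recursive or not, estimates the state or the unknown input of \eqref{eq:sys} better than ULISE.}

\section{Preliminary Material}

\subsection{System Transformation}

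ULISE is written in the coordinates of \cite{Cheng,YZF}. Take a singular value decomposition $H_k=U_{1,k}\Sigma_kV_{1,k}^\top$, with $\Sigma_k$ diagonal and invertible and with $[U_{1,k}\ U_{2,k}]$ and $[V_{1,k}\ V_{2,k}]$ orthogonal. Put
\[
T_{1,k}:=U_{1,k}^\top-U_{1,k}^\top R_kU_{2,k}(U_{2,k}^\top R_kU_{2,k})^{-1}U_{2,k}^\top,
\qquad T_{2,k}:=U_{2,k}^\top .
\]
For $i=1,2$, let $d_{i,k}:=V_{i,k}^\top d_k$ and $G_{i,k}:=G_kV_{i,k}$, and let $z_{i,k},C_{i,k},D_{i,k},v_{i,k}$ be $y_k,C_k,D_k,v_k$ multiplied on the left by $T_{i,k}$. The map $y_k\mapsto(z_{1,k},z_{2,k})$ is invertible, and \eqref{eq:sys} becomes
\begin{equation}\label{eq:model}
\begin{aligned}
x_{k+1}&=A_kx_k+B_ku_k+G_{1,k}d_{1,k}+G_{2,k}d_{2,k}+w_k,\\
z_{1,k}&=C_{1,k}x_k+D_{1,k}u_k+\Sigma_kd_{1,k}+v_{1,k},\\
z_{2,k}&=C_{2,k}x_k+D_{2,k}u_k+v_{2,k}.
\end{aligned}
\end{equation}
Since $T_{1,k}R_kU_{2,k}=0$, we have $v_{1,k}\perp v_{2,k}$. We write $R_{i,k}:=\cov(v_{i,k})$, $F_k:=C_{2,k}G_{2,k-1}$ and
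\[
\hat A_k:=A_k-G_{1,k}\Sigma_k^{-1}C_{1,k},\qquad
\hat w_k:=w_k-G_{1,k}\Sigma_k^{-1}v_{1,k},\qquad
\hat Q_k:=\cov(\hat w_k).
\]

\subsection{Linear Unbiased Estimators}

The data supplied to ULISE up to time $k$ are $\mathcal Y_k:=(\hat x_{0|0},z_{1,0},y_1,\dots,y_k)$. For $z_{2,0}$, which ULISE does not read, see Remark \ref{rem:init}.

\begin{defn}\label{def:blue}
A \emph{linear estimator from $\mathcal Y_k$} is an affine function of $\mathcal Y_k$ with deterministic coefficients. It is \emph{unbiased} if its error has zero mean for every input sequence $d$. It is the \emph{best linear unbiased estimator} (BLUE) if, in addition, every linear unbiased estimator from $\mathcal Y_k$ has an error covariance at least as large in the order $\succeq$, with equality only when the two agree almost surely.
\end{defn}

Both usual conventions for the initial estimate are allowed. Either $\hat x_{0|0}=\E[x_0]$ is a known constant, or $\hat x_{0|0}$ is random and $\E[x_0]$ is unknown. In the latter case, unbiasedness is required for every value of $\E[x_0]$.

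\section{Algorithm and Main Results}

Assume throughout, as in \cite{YZF}, that
\begin{equation}\label{eq:rank}
\rk(F_k)=p-\rk(H_{k-1})\qquad(k\ge1),
\end{equation}
that is, $F_k$ has full column rank. ULISE computes $\hat d_{1,0}$ by \eqref{eq:d1} and then, for $k\ge1$,
\begin{subequations}\label{eq:filter}
\begin{align}
\hat x_{k|k-1}&=A_{k-1}\hat x_{k-1|k-1}+B_{k-1}u_{k-1}+G_{1,k-1}\hat d_{1,k-1},\\
\hat d_{2,k-1}&=M_k(z_{2,k}-C_{2,k}\hat x_{k|k-1}-D_{2,k}u_k),\label{eq:d2}\\
\hat x^\star_{k|k}&=\hat x_{k|k-1}+G_{2,k-1}\hat d_{2,k-1},\\
r_k&=z_{2,k}-C_{2,k}\hat x^\star_{k|k}-D_{2,k}u_k,\label{eq:r}\\
\hat x_{k|k}&=\hat x^\star_{k|k}+\tilde L_kr_k,\label{eq:upd}\\
\hat d_{1,k}&=\Sigma_k^{-1}(z_{1,k}-C_{1,k}\hat x_{k|k}-D_{1,k}u_k).\label{eq:d1}
\end{align}
\end{subequations}
We call $r_k$ the \emph{residual}. The assembled input estimate is $\hat d_{k-1}:=V_{1,k-1}\hat d_{1,k-1}+V_{2,k-1}\hat d_{2,k-1}$.

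The gains are those of \cite[Algorithm 1]{YZF}. Here and below, an omitted time index is $k-1$ on $\hat A,\hat Q,G_2$ and $k$ on every other matrix:
\begin{equation}\label{eq:gains}
\begin{aligned}
\tilde P&=\hat AP^x_{k-1}\hat A^\top+\hat Q,\qquad
\tilde R_2=C_2\tilde PC_2^\top+R_2,\qquad
M=(F^\top\tilde R_2^{-1}F)^{-1}F^\top\tilde R_2^{-1},\\
P^\star&=(I-G_2MC_2)\tilde P(I-G_2MC_2)^\top+G_2MR_2M^\top G_2^\top,\\
K&=P^\star C^\top-G_2MU_2^\top R,\qquad
\tilde R^\star=CK+R-RU_2M^\top G_2^\top C^\top,\\
L&=K\check R\bigl(I-U_1(U_1^\top\check RU_1)^{-1}U_1^\top\check R\bigr),\qquad \tilde L=LU_2,\\
P^x_k&=P^\star-LK^\top-KL^\top+L\tilde R^\star L^\top .
\end{aligned}
\end{equation}
We allow any $\check R$ with $\tilde R^\star\check R\tilde R^\star=\tilde R^\star$, which covers the choices in \cite{YZF}.\footnote{These are $(\tilde R^\star)^\dagger$ and $\Gamma^\top(\Gamma\tilde R^\star\Gamma^\top)^{-1}\Gamma$, where $\Gamma$ has $\rk(\tilde R^\star)$ rows. For the latter, write $\tilde R^\star=ZZ^\top$ with $Z$ of full column rank. Then $\Gamma Z$ is invertible, so $Z^\top\check RZ=I$.}

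\begin{thm}[Global Optimality of ULISE]\label{thm:opt}
Under \eqref{eq:rank}, the following hold.
\begin{enumerate}[(i)]
\item For every $k\ge0$, $(\hat x_{k|k},\hat d_{1,k},\hat d_{2,k-1})$ is the BLUE of $(x_k,d_{1,k},d_{2,k-1})$ from $\mathcal Y_k$, jointly and block by block. The last block is absent for $k=0$.
\item For $k\ge1$, $\hat d_{k-1}$ has the least mean squared error among all linear unbiased estimators $\check d$ of $d_{k-1}$ from $\mathcal Y_k$ whose component $V_{1,k-1}^\top\check d$, like that of ULISE, does not use $y_k$.
\item Without this proviso, the BLUE of $d_{k-1}$ from $\mathcal Y_k$ is $\hat d_{k-1}+V_{1,k-1}J_kr_k$, where
\[
J_k:=\Sigma_{k-1}^{-1}\bigl(R_{1,k-1}\Sigma_{k-1}^{-1}G_{1,k-1}^\top-C_{1,k-1}P^x_{k-1}\hat A_{k-1}^\top\bigr)C_{2,k}^\top\tilde R_{2,k}^{-1}.
\]
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:scope}
The proof in \cite{YZF} sets out to compare $\hat d_{k-1}$ with all linear unbiased estimators from $\mathcal Y_k$. It infers from unbiasedness that the coefficient $\chi$ of $z_{2,k}$ equals $V_{2,k-1}M_k$, but only $\chi F_k=V_{2,k-1}$ follows. The competitors that remain after that inference all satisfy the proviso in (ii). Section \ref{ex:one} shows that the proviso cannot be dropped.
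\end{rem}

For the second result, call a sequence $\mathcal A_k$ \emph{exponentially stable} if $\|\mathcal A_{k-1}\cdots\mathcal A_j\|\le c\rho^{k-j}$ for all $k\ge j$, with fixed $c$ and $0<\rho<1$. A pair $(\mathcal A_k,\mathcal C_k)$ is \emph{uniformly detectable} if $\mathcal A_k-\Lambda_k\mathcal C_k$ is exponentially stable for some bounded $\Lambda_k$. A pair $(\mathcal A_k,\mathcal B_k)$ is \emph{uniformly stabilizable} if $\mathcal A_k+\mathcal B_kS_k$ is exponentially stable for some bounded $S_k$. These are the feedback forms of the notions in \cite{AM}.

\begin{thm}[Stability of ULISE]\label{thm:stab}
Assume \eqref{eq:rank}, and let the system matrices and $Q_k$, $R_k$, $R_k^{-1}$, $\Sigma_k^{-1}$, $F_k^\dagger$ be bounded. Put $\bar A_k:=(I-G_{2,k}F_{k+1}^\dagger C_{2,k+1})\hat A_k$ and $\mathcal B_k:=[G_{2,k}\ \ \hat Q_k^{1/2}]$. If $(\bar A_k,C_{2,k})$ is uniformly detectable, then $P^x_k$ is bounded. If also $(\hat A_k,\mathcal B_k)$ is uniformly stabilizable, then the expected state and input errors caused by a biased $\hat x_{0|0}$ decay exponentially.
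\end{thm}

\section{Filter Analysis}

Sections \ref{sec:err} and \ref{sec:opt} contain the whole proof of Theorem \ref{thm:opt}. Section \ref{sec:stab} deduces Theorem \ref{thm:stab}.

\subsection{Errors and Residuals}\label{sec:err}

Subtracting \eqref{eq:filter} from \eqref{eq:model} gives
\begin{equation}\label{eq:err1}
\tilde d_{1,k}=-\Sigma^{-1}(C_1\tilde x_{k|k}+v_{1,k}),
\end{equation}
and hence $x_k-\hat x_{k|k-1}=\xi_k+G_2d_{2,k-1}$, where we define
\begin{equation}\label{eq:err2}
\xi_k:=\hat A\tilde x_{k-1|k-1}+\hat w_{k-1},\qquad \epsilon_k:=C_2\xi_k+v_{2,k}.
\end{equation}
The bracket in \eqref{eq:d2} is then $Fd_{2,k-1}+\epsilon_k$. Since $MF=I$,
\begin{equation}\label{eq:err3}
\tilde d_{2,k-1}=-M\epsilon_k,\quad
r_k=(I-FM)\epsilon_k,\quad
\tilde x^\star_{k|k}=\xi_k-G_2M\epsilon_k,\quad
\tilde x_{k|k}=\tilde x^\star_{k|k}-\tilde Lr_k .
\end{equation}
The unknown input has cancelled. All errors and residuals are linear in $\tilde x_{0|0}$ and the noises, so they have zero mean and ULISE is unbiased.

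\begin{lem}\label{lem:orth}
The gains are well defined, $P^x_k=\cov(\tilde x_{k|k})$, and each of $\tilde x_{k|k}$, $\tilde d_{1,k}$, $\tilde d_{2,k-1}$ and $r_{k+1}$ is uncorrelated with $r_1,\dots,r_k$.
\end{lem}

\begin{proof}
\emph{The current residual.} Assume inductively that $P^x_{k-1}=\cov(\tilde x_{k-1|k-1})$. Then \eqref{eq:err2} gives $\tilde P=\cov(\xi_k)$ and $\tilde R_2=\cov(\epsilon_k)\succ0$. So $M$ exists, and
\begin{equation}\label{eq:o1}
\E[\tilde d_{2,k-1}r_k^\top]=-M\tilde R_2(I-FM)^\top=-(F^\top\tilde R_2^{-1}F)^{-1}(F-FMF)^\top=0 .
\end{equation}
Next let $N:=I-CG_2MU_2^\top$ and
\[
\eta:=C\tilde x^\star_{k|k}+v_k=N(C\xi_k+v_k),\qquad\text{so that}\quad r_k=U_2^\top\eta .
\]
As $\xi_k\perp v_k$, the formulas \eqref{eq:gains} say that $P^\star=\cov(\tilde x^\star_{k|k})$, $K=\E[\tilde x^\star_{k|k}\eta^\top]$ and $\tilde R^\star=\cov(\eta)$. Because $\cov(C\xi_k+v_k)\succ0$, we have $\Ra(\tilde R^\star)=\Ra(N)$. This space contains the columns of $K^\top$ and of $U_1=NU_1$, so
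\[
K\check R\tilde R^\star=K,\qquad U_1^\top\check R\tilde R^\star=U_1^\top .
\]
Writing $U_1=\tilde R^\star X$, we see that $U_1^\top\check RU_1=X^\top\tilde R^\star X$ has the same kernel as $U_1$. It is therefore invertible, and $L$ exists. From $LU_1=0$ we get $\tilde Lr_k=L\eta$. Thus $\tilde x_{k|k}=\tilde x^\star_{k|k}-L\eta$ has covariance $P^x_k$, and
\begin{equation}\label{eq:o2}
\E[\tilde x_{k|k}r_k^\top]=(K-L\tilde R^\star)U_2=K\check RU_1(U_1^\top\check RU_1)^{-1}U_1^\top U_2=0 .
\end{equation}

\emph{The remaining pairs.} Fix $j\ge1$. By \eqref{eq:err1}--\eqref{eq:err3}, the vectors $\tilde d_{1,k}$ for $k\ge j$, and $\tilde x_{k|k}$, $\tilde d_{2,k-1}$, $r_k$ for $k>j$, are linear in $\tilde x_{j|j}$ and the noises $w_i,v_{1,i},v_{2,i+1}$ with $i\ge j$. None of these noises enters $r_j$, and $\tilde x_{j|j}\perp r_j$ by \eqref{eq:o2}. So all these vectors are uncorrelated with $r_j$.
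\end{proof}

\subsection{Global Optimality of ULISE}\label{sec:opt}

\begin{lem}\label{lem:fit}
Let $\theta$ be a linear function of $x_k$ and of the inputs $\mathbf d:=(d_0,\dots,d_{k-1},d_{1,k})$, and let $\hat\theta$ be the same function of their ULISE estimates. If $\check\theta$ is any linear unbiased estimator of $\theta$ from $\mathcal Y_k$, then $\hat\theta-\check\theta$ is a linear function of $r_1,\dots,r_k$.
\end{lem}

\begin{proof}
Let $\omega$ collect $x_0-\hat x_{0|0}$ and the noises $w_0,\dots,w_{k-1}$, $v_{1,0},\dots,v_{1,k}$, $v_{2,1},\dots,v_{2,k}$. By \eqref{eq:model}, there are deterministic $c,W_0,W_1,W$ such that
\[
\theta-\check\theta=c+W_0\hat x_{0|0}+W_1\mathbf d+W\omega
\]
identically. Since $\E[\omega]=0$, unbiasedness forces $W_1=0$ and $c+W_0\hat x_{0|0}=0$, under either convention for $\hat x_{0|0}$. Hence
\begin{equation}\label{eq:id}
\theta-\check\theta=W\omega .
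\end{equation}
This is an algebraic identity. It holds along every trajectory of \eqref{eq:model}, whatever the numerical values of $\mathbf d$ and $\omega$.

Now rearrange the filter equations \eqref{eq:filter} as
\begin{align*}
\hat x_{j+1|j+1}&=A_j\hat x_{j|j}+B_ju_j+G_{1,j}\hat d_{1,j}+G_{2,j}\hat d_{2,j}+\tilde L_{j+1}r_{j+1} &&(j\ge0),\\
z_{1,j}&=C_{1,j}\hat x_{j|j}+D_{1,j}u_j+\Sigma_j\hat d_{1,j} &&(j\ge0),\\
z_{2,j}&=C_{2,j}\hat x_{j|j}+D_{2,j}u_j+(I-C_{2,j}\tilde L_j)r_j &&(j\ge1).
\end{align*}
So the estimates themselves form a trajectory of \eqref{eq:model}. Its initial error is zero, and its noise vector $\hat\omega$ is linear in $r_1,\dots,r_k$. It produces the same data $\mathcal Y_k$, and therefore the same value of $\check\theta$. Applying \eqref{eq:id} to it gives $\hat\theta-\check\theta=W\hat\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
(i) Let $\theta$ be $(x_k,d_{1,k},d_{2,k-1})$ or one of its blocks, and let $\check\theta$ be a linear unbiased estimator from $\mathcal Y_k$. The two lemmas give $\theta-\hat\theta\perp\hat\theta-\check\theta$. Therefore
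\begin{equation}\label{eq:pyth}
\cov(\theta-\check\theta)=\cov(\theta-\hat\theta)+\cov(\hat\theta-\check\theta)\succeq\cov(\theta-\hat\theta),
\end{equation}
with equality only if $\check\theta=\hat\theta$ almost surely.

(ii) We have $\|d_{k-1}-\check d\|^2=\|d_{1,k-1}-V_{1,k-1}^\top\check d\|^2+\|d_{2,k-1}-V_{2,k-1}^\top\check d\|^2$. Take expectations, and apply (i) at time $k-1$ to the first term and at time $k$ to the second.

(iii) By \eqref{eq:err1} and \eqref{eq:err2}, $\E[\tilde d_{1,k-1}\epsilon_k^\top]=J_k\tilde R_2$. By \eqref{eq:o1}, $\cov(r_k)=\tilde R_2(I-FM)^\top$. Hence $\tilde d_{1,k-1}-J_kr_k\perp r_k$. Together with Lemma \ref{lem:orth}, this shows that both components of the error of $\hat d_{k-1}+V_{1,k-1}J_kr_k$ are uncorrelated with $r_1,\dots,r_k$. This estimator is unbiased, and by Lemma \ref{lem:fit} it differs from any competitor by a linear function of those residuals. So \eqref{eq:pyth} applies to it.
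\end{proof}

\begin{rem}\label{rem:init}
To make use of $z_{2,0}$, take the given initial estimate as $\hat x^\star_{0|0}$ and run \eqref{eq:r}--\eqref{eq:upd} at $k=0$ too, with $G_{2,-1}$ empty and $\tilde P_0$ the given initial covariance. The same proofs then give Theorem \ref{thm:opt} with all of $y_0$ in the data. The only changes are that $r_0$ joins the residuals, $v_{2,0}$ joins $\omega$, and the fitted trajectory has initial error $\tilde L_0r_0$.
\end{rem}

\subsection{Stability of ULISE}\label{sec:stab}

We bound the covariance by comparison with an observer. Decay then follows from a standard summation argument of Datko type \cite{Datko}, which we include.

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Eliminate $d_{1,k}$ and $d_{2,k}$ from the state equation in \eqref{eq:model} by means of $z_{1,k}$ and $z_{2,k+1}$. This gives $x_{k+1}=\bar A_kx_k+s_k+n_k$, where $s_k$ is a known affine function of these two measurements and $n_k$ is a zero-mean noise of bounded covariance. Choose $\Lambda_k$ by detectability and reset $\Lambda_0$ to $0$. The observer
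\[
\check x_{k+1}=\bar A_k\check x_k+s_k+\Lambda_k(z_{2,k}-C_{2,k}\check x_k-D_{2,k}u_k),\qquad \check x_0=\hat x_{0|0},
\]
is linear and unbiased, and its error covariance is bounded. By Theorem \ref{thm:opt}(i), so is $P^x_k$.

A bias in $\hat x_{0|0}$ changes neither the matrices \eqref{eq:gains} nor the equations \eqref{eq:err1}--\eqref{eq:err3}. With $\bar K:=G_2M+\tilde L(I-FM)$, these give
\[
\tilde x_{k|k}=(I-\bar KC_2)\xi_k-\bar Kv_{2,k},\qquad (I-\bar KC_2)G_2=0 .
\]
So the expected state error is propagated by $\Phi_k:=(I-\bar KC_2)\hat A$. Fix $T$ and $\lambda_T\in\mathbb R^n$, and define backwards
\[
\nu_k:=\bar K^\top\lambda_k,\qquad \mu_k:=\lambda_k-C_2^\top\nu_k,\qquad \lambda_{k-1}:=\hat A^\top\mu_k=\Phi_k^\top\lambda_k .
\]
Then $G_2^\top\mu_k=0$ and $\lambda_T^\top\tilde x_{T|T}=\lambda_0^\top\tilde x_{0|0}+\sum_{k=1}^T(\mu_k^\top\hat w_{k-1}-\nu_k^\top v_{2,k})$. Taking variances yields
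\begin{equation}\label{eq:energy}
\sum_{k=1}^T\bigl(\|\mathcal B_{k-1}^\top\mu_k\|^2+\nu_k^\top R_{2,k}\nu_k\bigr)\le\lambda_T^\top P^x_T\lambda_T .
\end{equation}
Choose bounded $S_k$ so that $\mathcal A_k:=\hat A_k+\mathcal B_kS_k$ is exponentially stable. Then
\[
\lambda_{k-1}=\mathcal A_{k-1}^\top\lambda_k-\mathcal A_{k-1}^\top C_{2,k}^\top\nu_k-S_{k-1}^\top\mathcal B_{k-1}^\top\mu_k .
\]
This is an exponentially stable recursion whose forcing is bounded in $\ell^2$ by \eqref{eq:energy}. Young's convolution inequality gives $\sum_{k=0}^T\|\lambda_k\|^2\le c\|\lambda_T\|^2$, with $c>1$ independent of $T$ and $\lambda_T$.

The same bound holds at each $t\le T$. Thus $\sigma_t:=\sum_{k=0}^t\|\lambda_k\|^2$ satisfies $\sigma_t\le c(\sigma_t-\sigma_{t-1})$, and
\[
\|\lambda_j\|^2\le\sigma_j\le c\,(1-1/c)^{T-j}\|\lambda_T\|^2 .
\]
Hence $\Phi_k$ is exponentially stable. Finally, $M_k$ is bounded because $F_k$, $F_k^\dagger$ and $\tilde R_{2,k}^{\pm1}$ are. By \eqref{eq:err1}--\eqref{eq:err3}, the expected input errors therefore decay at the same rate.
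\end{proof}

\section{Connection to Existing Literature}

\subsection{Special Cases}

If $H_k$ has full column rank, the setting of \cite{GDMb}, then $d_{2,k}$ is empty and Theorem \ref{thm:opt}(i) says that $(\hat x_{k|k},\hat d_k)$ is the BLUE from $\mathcal Y_k$. If $H_k=0$, then $d_{1,k}$ is empty, ULISE is the filter of \cite{GDMa}, and the proviso in (ii) is void. We recover the theorem of \cite{KP}, jointly for the state and the input. If $p=0$, we recover the optimality of the Kalman filter.

\subsection{The Stability Conditions}

With $\Pi_k:=G_{2,k-1}F_k^\dagger C_{2,k}$, the stability theorem of \cite{YZF} assumes uniform detectability of $(\tilde A_k,C_{2,k})$ and uniform stabilizability of $(\tilde A_k,\tilde Q_k^{1/2})$, where
\[
\tilde A_k=(I-\Pi_k)\hat A_k+\Pi_k,\qquad \tilde Q_k=(I-\Pi_k)\hat Q_{k-1}(I-\Pi_k)^\top .
\]
For time-invariant systems, these assumptions imply those of Theorem \ref{thm:stab}. Indeed, $\tilde A-\bar A$ is a left multiple of $C_2$, and the ranges of $\tilde A-\hat A$ and $\tilde Q^{1/2}$ lie in $\Ra(\mathcal B)$. For time-varying systems, $\bar A_k$ uses $\Pi_{k+1}$ where $\tilde A_k$ uses $\Pi_k$. Section \ref{ex:two} shows that the unshifted condition is not sufficient.

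\section{Illustrative Examples}

In both examples $u_k=0$, $e_i$ is the $i$th unit vector, and superscripts denote coordinates.

\subsection{An Input That Is Measured Twice}\label{ex:one}

Take $n=l=3$, $p=2$, $A=Q=0$, $C=R=I$, $G=[e_2\ e_3]$, $H=[e_1\ 0]$ and $x_0=\hat x_{0|0}=0$. Then
\[
y_0^{(1)}=d_{1,0}+v_0^{(1)},\qquad y_1^{(2)}=d_{1,0}+v_1^{(2)},\qquad y_1^{(3)}=d_{2,0}+v_1^{(3)} .
\]
Here $F=[0\ \ 1]^\top$, so \eqref{eq:rank} holds. At $k=1$ we have $\tilde R_2=\operatorname{diag}(2,1)$ and $M=[0\ \ 1]$. ULISE returns $\hat d_0=(y_0^{(1)},y_1^{(3)})$, with mean squared error $2$. Replacing its first entry by $\frac12(y_0^{(1)}+y_1^{(2)})$ gives an unbiased estimator from $\mathcal Y_1$ with mean squared error $3/2$. This is the estimator of Theorem \ref{thm:opt}(iii), with $J_1=[\frac12\ \ 0]$.

\subsection{An Alternating Sensor}\label{ex:two}

Take $n=2$, $l=p=1$, $H_k=0$, $A_k=2[e_2\ e_1]$, $Q_k=P^x_0=I$, $R_k=1$ and $\hat x_{0|0}=\E[x_0]$. Let $G_{k-1}=C_k^\top$ equal $e_1$ for even $k$ and $e_2$ for odd $k$. The coordinate $a_k$ of $x_k$ that is not measured at time $k$ obeys $a_{k+1}=2a_k+\text{noise}$ and is uncorrelated with all the measurements. So $P^x_k$ is unbounded. However, $\tilde A_k$ vanishes on the kernel of $C_k$. Thus $\tilde A_k-(\tilde A_kC_k^\top)C_k=0$, and $(\tilde A_k,C_k)$ is uniformly detectable.

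\section{Conclusion}

This paper proved the global optimality of ULISE from two facts: its errors are uncorrelated with its residuals, and its estimates explain the data with noises built from those residuals. The argument treats states and inputs together, identifies the data for which each estimate is best, and leads to a direct proof of stability. Lemma \ref{lem:fit} does not depend on the values of the gains, so the same approach may be useful for filters that estimate the input with a longer delay.

\end{document}
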